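\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\kb}{\bar k}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\PP}{\mathbb P}
\newcommand{\bi}{\mathbf i}
\newcommand{\bx}{\mathbf x}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Algebraic Integral Points and Divisors with a Common Point]{Algebraic Integral Points on the Complement of $n+1$ Divisors with a Common Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Xiao proved that integral points are degenerate on the complement of $n+1$ numerically equivalent ample divisors meeting transversally at a single point of an $n$-fold. We allow any finite common intersection, and we allow algebraic points whose boundary units lie in a finitely generated group. We determine exactly when the conclusion holds in this stronger form, and we identify the exceptional set.

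For linearly equivalent divisors we prove three further results. The first is an asymptotic formula for the greatest common divisor, valid for groups of finite rank and hence for points of unbounded degree. The second is degeneracy on surfaces when the units are multiplied by arbitrary roots of unity. The third covers the integral points by $c^{|S|}$ hypersurfaces, with $c$ independent of the number field. We show that the number of points admits no such bound.
\end{abstract}

\maketitle

\section{Introduction and Main Theorems}

\subsection{Introduction}
Corvaja and Zannier \cite{CZ06} discovered that three curves through one point of a surface can force the degeneracy of integral points. Wang and Xiao extended this to all dimensions by applying the Ru--Vojta inequality on a blowup.

\begin{theorem}[{\cite[Theorem 1.11]{WX26}}]\label{WX}
Let $X$ be a projective variety of dimension $n$ over a number field $k$. Let $D_0,\dots,D_n$ be reduced, irreducible, base point free divisors, numerically equivalent to an ample divisor $D$ with $D^n>1$. Suppose that they have exactly one common point, and that any $n$ of them are transversal there. Then some proper Zariski-closed subset of $X$ contains all but finitely many points of every set of $(\sum D_i,S)$-integral points in $X(k)$.
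\end{theorem}

For intersections that are not transversal, Huang, Levin and Xiao \cite{HLX} (for $n=2$) and Wang and Xiao \cite{WX25,WX26} reach the same conclusion under a condition on $\beta$-constants. That condition holds when the local intersection numbers at the common points are less than $(\frac n{n+1})^nD^n$.

Suppose for a moment that the $D_i$ are the divisors of sections $s_i$ of one line bundle. At an integral point the ratios $s_i/s_0$ are essentially $S$-units. We show that Theorem \ref{WX} requires only these ratios to lie in a fixed number field, and not the point itself. In that form the problem has a complete solution. The method also reaches points whose ratios lie in a group of finite rank.

A proof of Vojta's conjecture has just been announced in \cite{OAI26}. The conjecture gives the degeneracy of integral points over a fixed number field on every variety of log general type. We do not use that work. The conjecture concerns points of bounded degree, whereas Theorems \ref{height} and \ref{torsion} below concern points of unbounded degree and Theorem \ref{count} is uniform over all number fields. We know no way to deduce these three theorems from it.

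Our main tool is a lower bound for the height and the denominator of \emph{every} root of an irreducible polynomial $\Phi(u,y)$, as $u$ ranges over a group of finite rank. For $\deg_y\Phi=1$ and $S$-units $u$, such bounds go back to the GCD estimates of Corvaja and Zannier \cite{CZ05,CZ10} and Levin \cite{Lev19}. We use monomial bases in the manner of Evertse and Ferretti \cite{EF02}, together with their absolute Subspace Theorem \cite{EF13}.

\subsection{Main Theorems}
Throughout, $X$ is a normal, geometrically integral projective variety of dimension $n\ge2$ over a number field $k$, which we enlarge when convenient. We fix effective Cartier divisors $D_0,\dots,D_n$, numerically equivalent to an ample divisor $D$, such that the scheme
\[
B=D_0\cap\dots\cap D_n\quad\text{is finite and nonempty.}
\]
Numerically parallel divisors are covered by taking multiples. For $Q\in B(\kb)$, let $B_Q$ be the part of $B$ supported at $Q$, and let $e_Q$ be the Samuel multiplicity of its ideal. Put $e=\sum_Qe_Q$. The variety $U=X\setminus\bigcup D_i$ is affine.

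\begin{definition}
A point $Q\in B$ is \emph{balanced} if any $n$ of the divisors have $Q$ as an isolated point of intersection, with local intersection multiplicity $e_Q$.
\end{definition}

A point at which any $n$ of the divisors are transversal is balanced, with $e_Q=1$. So is a point at which three plane curves have the same multiplicity $m$ and no two share a tangent; there $e_Q=m^2$.

Let $T=\mathbb G_m^n$. If the $D_i$ are the divisors of sections $s_i$ of one line bundle, put
\[
A=0,\qquad G=T,\qquad \alpha=(s_1/s_0,\dots,s_n/s_0):U\to T.
\]
We call this the \emph{linear case}. In general, the same construction gives a morphism $\alpha:U\to G$, where $G$ is an extension of an abelian variety $A$ by $T$; see Section \ref{secint}. Let $V$ be the closure of $\alpha(U)$. Let $W\subset V$ be the set of points over no neighbourhood of which $\alpha$ is proper. It consists of the limits in $G$ of $\alpha(P)$ as $P$ tends to $B$.

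\begin{definition}
A set $R\subset U(\kb)$ is \emph{integral} if there is an integer $N\ge1$ with the following property: every regular function on $U_{\kb}$ has a nonzero integer multiple whose values on $R$ are integral over $\mathbb Z[1/N]$. It is \emph{admissible} if, in addition, $\alpha(R)$ lies in a finitely generated subgroup of $G(\kb)$.

A closed irreducible curve $C\subset U_{\kb}$ is \emph{special} if $\alpha|_C$ is constant, or is a finite morphism onto a coset of a one-dimensional subtorus of $T$.
\end{definition}

Every set of $(\sum D_i,S)$-integral points over a number field is admissible.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item[(1)] An admissible set has only finitely many points outside the union of the special curves. Every special curve contains an infinite admissible set.
\item[(2)] The following are equivalent.
\begin{enumerate}
\item[(a)] There is a proper Zariski-closed subset $Z\subset X$ such that $R\setminus Z$ is finite for every admissible set $R$.
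\item[(b)] The morphism $\alpha$ is generically finite onto $V$, and no one-dimensional subtorus of $T$ stabilizes both $V$ and $W$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Suppose that at least one point of $B$ is balanced. If $D^n>e$, then {\rm(a)} holds. In the linear case, {\rm(a)} holds if and only if $D^n>e$.
\end{corollary}

\begin{remark}
After normalizing $X$, Theorem \ref{WX} follows from the case $e=1$. In the corollary the divisors may be reducible or nonreduced, $X$ may be singular along $B$, and all points of $B$ but one are arbitrary. For three plane curves of degree $\delta$ whose only common point is of the type described above, the condition reads $m<\delta$. The numerical condition of \cite{HLX} reads $m<2\delta/3$.

Condition (b) is necessary for admissible sets. We do not claim that it is necessary for rational points, or that it follows from the $\beta$-condition.
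\end{remark}

The next theorem measures exactly how far a point is from being integral. The height $h_{B_Q}$ is the logarithmic GCD of the local equations of the $D_i$ at $Q$. Its part outside $S$, denoted by $N_{B_Q,S}$, is bounded on $S$-integral sets.

\begin{theorem}\label{height}
In the linear case, suppose that any $n$ of the $D_i$ have finite intersection and that $D^n>e$. For every $\eps>0$ there is a proper Zariski-closed subset $Z\subset X$ with the following property. If $Q\in B$ and $\Gamma\subset T(\kb)$ is a subgroup of finite rank, then
\[
\Big|h_{B_Q}(P)-\frac{e_Q}{D^n}\,h_D(P)\Big|\le\eps h_D(P)+O(1)
\]
for all $P\in U(\kb)\setminus Z$ with $\alpha(P)\in\Gamma$. If $Q$ is balanced and $\Gamma$ is finitely generated, the same holds with $N_{B_Q,S}$ in place of $h_{B_Q}$, for every finite set of places $S$.
\end{theorem}

We also obtain degeneracy for integral points of unbounded degree.

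\begin{theorem}\label{torsion}
In the linear case, suppose that $B$ has a balanced point and that $D^n>e$. Let $\Gamma_0\subset T(\kb)$ be a finitely generated subgroup. Let $R\subset U(\kb)$ be an integral set such that, for each $P\in R$, we have $\alpha(P)=\gamma_P\zeta_P$ with $\gamma_P\in\Gamma_0$ and $\zeta_P$ torsion.

Then the $\zeta_P$ lie in a finite union of proper algebraic subgroups of $T$. If $n=2$, or if $\Gamma_0$ is finite, then $R$ is not Zariski dense.
\end{theorem}

\begin{remark}
One would like the last conclusion for all $n$ and all groups of finite rank. This holds when $A\ne0$ (Remark \ref{McQ}), but we have not proved it in the linear case. There it would imply that the points of such a group that are integral on $T\setminus W$ are not dense. This is a problem of the type posed by Ih and by Grant and Ih \cite{BIR08,GI13}, and to our knowledge it is open; see \cite{DH24} for torsion points.
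\end{remark}

Finally, in analogy with the unit equation, one may hope for bounds depending only on $|S|$. Such a bound exists for hypersurfaces, but not for points.

\begin{theorem}\label{count}
\leavevmode
\begin{enumerate}
\item[(1)] In the linear case, assume {\rm(b)}. Fix an affine embedding of $U$ over $k$ whose coordinates include the functions $(s_i/s_0)^{\pm1}$. There is a constant $c$ with the following property. Let $K/k$ be finite, and let $S\subset M_K$ be a finite set containing the archimedean places. Then the points $P\in U(\kb)$ with $\alpha(P)\in T(K)$ and with coordinates integral over $\cO_{K,S}$ lie on at most $c^{|S|}$ hypersurfaces
\[
\alpha(P)^m=\gamma,\qquad m\in\mathbb Z^n,\quad 0<\max_i|m_i|\le c,\quad\gamma\in K^*.
\]
\item[(2)] There is a smooth quadric surface over $\mathbb Q$, with divisors as in Theorem \ref{WX}, such that for every proper closed subset $Z$ the number of rational $S$-integral points outside $Z$ is unbounded as $S$ ranges over sets of five places.
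\end{enumerate}
\end{theorem}

\subsection{Applications}
Wang and Xiao apply Theorem \ref{WX} to the family of unit equations
\begin{equation}\label{family}
f_0(t)+f_1(t)u_1+\dots+f_n(t)u_n=0,
\end{equation}
with polynomials of equal degree and $t\in\cO_{k,S}$ \cite[Theorem 1.15]{WX26}. We can allow $t$ to be algebraic. Write $h(u)=h(1:u_1:\dots:u_n)$.

\begin{theorem}\label{unit}
Let $n\ge2$, let $f_0,\dots,f_n\in k[t]$ be nonzero and without a common zero, and let $d=\max_i\deg f_i\ge1$.
\begin{enumerate}
\item[(1)] For every $\eps>0$ there is a proper closed subset $Z\subset T$ such that, for every group $\Gamma$ of finite rank, the solutions of \eqref{family} with $t\in\kb$ and $u\in\Gamma\setminus Z$ satisfy $|d\,h(t)-h(u)|\le\eps h(u)+O(1)$.
\item[(2)] All the $f_i$ have degree $d$ if and only if there is a proper closed subset $Z\subset T$ such that, for all $K$ and $S$, only finitely many solutions have $u\in(\cO_{K,S}^*)^n\setminus Z$ and $t\in\kb$ integral over $\cO_{K,S}$.
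\item[(3)] Let $n=2$ and let all the $f_i$ have degree $d$. The solutions with $t$ integral over $\cO_{K,S}$, and with each $u_i$ an element of $\cO_{K,S}^*$ times a root of unity, are not Zariski dense in the surface \eqref{family}.
\end{enumerate}
\end{theorem}

Section \ref{secprel} collects the results that we quote, and Section \ref{secroots} proves the basic inequality. Theorems \ref{main}, \ref{height}, \ref{torsion} and \ref{count} are proved in Sections \ref{secmain}--\ref{seccount}, and Theorem \ref{unit} in Section \ref{secapp}.

\section{Preliminary}\label{secprel}

In this section and the next, $T=\mathbb G_m^n$ with any $n\ge1$.

\subsection{Number Fields and Heights}
Absolute values are normalized so that the product formula holds and heights are absolute. Thus, if a place $w$ of $K'$ lies over $v\in M_K$, then $|x|_w=|x|_v^{d(w|v)}$ for $x\in K$, where $d(w|v)=[K'_w:K_v]/[K':K]$. A sum over $w$ runs over the places of any number field containing the quantities involved. Finite sets of places $S$ always contain the archimedean places.

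For a closed subscheme $Y$ with Weil functions $\lambda_{Y,w}$, put $m_{Y,S}=\sum_{w\mid S}\lambda_{Y,w}$, $N_{Y,S}=\sum_{w\nmid S}\lambda_{Y,w}$ and $h_Y=m_{Y,S}+N_{Y,S}$. For $y\in\kb$, put $N_S(y)=\sum_{w\nmid S}\log^+|y|_w$. For $u\in T(\kb)$, put
\[
\|u\|_w=\sum_{i=1}^n\big|\log|u_i|_w\big|,\qquad \|u\|=\sum_w\|u\|_w=2\sum_{i=1}^nh(u_i).
\]
Then $\|u\|\asymp h(u)$. For a nonzero polynomial $f(x_1,\dots,x_n)$ with set of exponents $\Supp f$, put
\[
h_f(u)=\sum_w\max_{m\in\Supp f}\log|u^m|_w,\qquad
\lambda_{f,w}(u)=\max_{m\in\Supp f}\log\frac{|u^m|_w}{|f(u)|_w},
\]
and $m_{f,S}=\sum_{w\mid S}\lambda_{f,w}$. The $\lambda_{f,w}$ are bounded below by an $M_k$-constant.

\subsection{Integral Points}\label{secint}
We construct $\alpha$ in general. Replacing $D$ and all the $D_i$ by a common multiple does not change $U$, the balanced points, or the ratios $e_Q/D^n$. Since $X$ is normal, after such a replacement there are a morphism $\phi:X\to A$ to an abelian variety and $\mathcal M_i\in\operatorname{Pic}^0(A)$ with $\cO(D_i-D_0)\cong\phi^*\mathcal M_i$. The Albanese morphism is one choice. We fix any choice, taking $A=0$ if $\phi$ is constant.

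Let $G$ be the extension of $A$ by $T$ defined by $\mathcal M_1,\dots,\mathcal M_n$. It is the complement of the $n+1$ coordinate divisors in the bundle $\bar G$ of lines in $\cO_A\oplus\mathcal M_1\oplus\dots\oplus\mathcal M_n$. The canonical sections of the $\cO(D_i)$ define a morphism $X\setminus B\to\bar G$, and $\alpha$ is its restriction to $U$.

A set of $(\sum D_i,S)$-integral points in $X(K)$ is mapped by $\alpha$ into the $S'$-integral points of a model of $G$, for some finite $S'$. These form a finitely generated group, by the theorems of Dirichlet and Mordell--Weil. Such a set is therefore admissible.

We use two facts about a subvariety $V'$ of a semiabelian variety over $\kb$.
\begin{itemize}
\item If a subgroup of finite rank meets $V'$ in a dense set, then $V'$ is a coset of a connected algebraic subgroup. This is the Mordell--Lang theorem \cite{McQ95}.
\item If $V'$ has finite stabilizer, then the cosets of positive dimension contained in $V'$ are not dense in $V'$ \cite{Abr94}.
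\end{itemize}

\subsection{The Subspace Theorem}

\begin{theorem}[{\cite[Theorems 2.1 and 2.3]{EF13}}]\label{EF}
Let $\mathcal F$ be a finite set of linear forms over $k$ in $\ell\ge2$ variables, and let $0<\theta\le1$. There are a constant $c$ and a finite set $\mathcal T$ of proper linear subspaces of $\kb^\ell$ with the following property.

Let $K/k$ be finite. For each $v\in M_K$, choose a set $\mathcal F_v\subset\mathcal F$ of $\ell$ independent forms and real numbers $c_{L,v}$ $(L\in\mathcal F_v)$, zero for almost all $v$, such that
\[
\sum_{L\in\mathcal F_v}c_{L,v}=0,\qquad\sum_v\max_{L\in\mathcal F_v}c_{L,v}\le1.
\]
Consider the pairs $(\bx,t)$ with $\bx\in\kb^\ell\setminus\{0\}$, $t\ge c$ and
\begin{equation}\label{twisted}
\sum_v\sum_{w\mid v}\max_{L\in\mathcal F_v}\big(\log|L(\bx)|_w-t\,d(w|v)c_{L,v}\big)\le-\theta t.
\end{equation}
The vectors $\bx$ that occur lie in at most $c$ proper linear subspaces. Moreover, $t$ is bounded on the pairs for which $\bx$ lies in no member of $\mathcal T$.
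\end{theorem}

To obtain this form, take $Q=\exp(t)$ and $\delta=\theta/2$ in \cite{EF13}. The quantities $\Delta_{\mathcal L}^{-1}$ and $H_{\mathcal L}$ of that paper are bounded in terms of $\mathcal F$. The exceptional subspace defined there is the unique solution of an extremal problem, in which a subspace enters only through the list of subsets of $\mathcal F$ that are independent on it. It is therefore the only subspace with its list. There are finitely many lists, so $\mathcal T$ is finite and independent of $K$.

\begin{lemma}\label{roth}
Let $f\in k[x_1,\dots,x_n]$ be nonzero and let $\eps>0$. Let $K/k$ be finite, and let $u$ range over $(\cO_{K,S}^*)^n$.
\begin{enumerate}
\item[(i)] If no nonempty subsum of the terms of $f(u)$ vanishes, then $m_{f,S}(u)\le\eps\|u\|+O(1)$.
\item[(ii)] There is $c=c(f,\eps)$ such that the points with $f(u)\ne0$, $\|u\|\ge c$ and $m_{f,S}(u)\ge\eps\|u\|$ lie on at most $c^{|S|}$ hypersurfaces of degree at most $\deg f$.
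\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Evertse's theorem on sums of $S$-units \cite[Theorem 2]{Eve84}.

For (ii), we may assume that $f$ has $\ell\ge2$ terms. Put $\bx=(u^m)_{m\in\Supp f}$. At each $v\in S$, take the coordinate forms and replace a largest coordinate of $\bx$ by the form that gives $f(u)$. There are at most $\ell^{|S|}$ such systems $(L_{i,v})$, and
\[
\sum_{v\in S}\sum_{i=1}^\ell\log\frac{|L_{i,v}(\bx)|_v}{\max_m|u^m|_v}=-\ell h(\bx)-m_{f,S}(u).
\]
We have $h(\bx)\ll\|u\|$, and the product formula gives $m_{f,S}(u)\le h(\bx)+O(1)$. The determinants of the systems are, up to sign, coefficients of $f$. All these bounds depend only on $f$.

Hence, for the points in (ii), $h(\bx)$ is large and the displayed sum is at most $\sum_{v\in S}\log|\det(L_{i,v})|_v-(\ell+\eps')h(\bx)$, with $\eps'=\eps'(f,\eps)>0$. By \cite[Theorem 3.1]{ES02}, the solutions of this inequality whose height exceeds a bound depending only on $f$ and $\eps'$ lie in at most $c(\ell,\eps')^{|S|}$ proper linear subspaces.
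\end{proof}

\section{Heights and Denominators of Roots}\label{secroots}

Fix an absolutely irreducible polynomial
\[
\Phi=\sum_{j=0}^da_j(x)y^j\in k[x_1,\dots,x_n,y],\qquad d\ge1,\quad a:=a_d\ne0.
\]
Let $\delta_i=\deg_{x_i}\Phi$ and $\delta=\max(1,\delta_1,\dots,\delta_n)$. For $\kappa\in\{0,\delta\}$, define
\begin{align*}
h^\kappa(u,y)&=\sum_w\max\big(0,\ \log|y|_w-\kappa\|u\|_w\big),\\
\Theta^\kappa(u)&=\sum_w\max_{(m,j)\in\Supp\Phi}\big(\log|u^m|_w-(d-j)\kappa\|u\|_w\big).
\end{align*}
Note that $h^0(u,y)=h(y)$. For any two exponents $m,m'$ of $x$ in $\Phi$ we have $\log|u^{m-m'}|_w\le\delta\|u\|_w$. It follows that $\Theta^\delta=h_a$.

Suppose that $\Phi(u,y)=0$ and $a(u)\ne0$. The same estimate, with the usual bound for a root in terms of the coefficients, gives a nonnegative $M_k$-constant $(c_w)$ such that
\begin{equation}\label{rootbound}
\max\big(0,\ \log|y|_w-\delta\|u\|_w\big)\le\lambda_{a,w}(u)+c_w.
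\end{equation}
Thus, with $c_0$ depending only on $\Phi$,
\begin{equation}\label{Spart}
h^\delta(u,y)\le N_S(y)+m_{a,S}(u)+c_0.
\end{equation}

\begin{proposition}\label{key}
Let $\kappa\in\{0,\delta\}$ and $\eps>0$. There are a constant $c$ and a proper closed subset $Z\subset T$, depending only on $\Phi$ and $\eps$, with the following property. Let $\Gamma\subset T(\kb)$ be a subgroup of finite rank $r$. Let $\mathcal E$ be the set of $u\in\Gamma$ for which some $y\in\kb$ satisfies
\begin{equation}\label{bad}
\Phi(u,y)=0,\qquad d\,h^\kappa(u,y)<\Theta^\kappa(u)-\eps\|u\|.
\end{equation}
Then $\|u\|$ is bounded on $\mathcal E\setminus Z$. Moreover, the points of $\mathcal E$ with $\|u\|\ge c$ lie on at most $c^{r+1}$ hypersurfaces of degree at most $c$.
\end{proposition}

\begin{proof}
Implied constants in this proof depend only on $n$, $d$ and $\delta$.

\emph{Monomial bases.} For a large integer $M$, consider the sets of lattice points
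\[
\cA=[0,M^2)^n\times[0,M),\qquad \cB=\prod_{i=1}^n[0,M^2-\delta_i)\times[0,M-d).
\]
Write $\langle\cA\rangle$ and $\langle\cB\rangle$ for the spans of the corresponding monomials in $(x,y)$. The multiples of $\Phi$ in $\langle\cA\rangle$ form the space $\Phi\langle\cB\rangle$. The quotient $\mathcal V=\langle\cA\rangle/\Phi\langle\cB\rangle$ has dimension $\ell=|\cA|-|\cB|$, and
\begin{equation}\label{dims}
\ell=M^{2n}\big(d+O(M^{-1})\big),\qquad \frac{|\cB|}{\ell}=\frac Md+O(1).
\end{equation}

Let $\nu$ be a vertex of the Newton polytope of $\Phi$, and put $\cA_\nu=\cA\setminus(\nu+\cB)$. Order the monomials by a generic linear functional whose maximum on $\Supp\Phi$ is attained at $\nu$. The leading exponent of every nonzero element of $\Phi\langle\cB\rangle$ then lies in $\nu+\cB$. Hence the $\ell$ monomials of $\cA_\nu$ form a basis of $\mathcal V$. Their mean exponent is
\begin{equation}\label{bary}
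b_\nu=b-\frac{|\cB|}{\ell}\,\nu,\qquad\text{where}\quad b=\frac1\ell\Big(\sum_{\bi\in\cA}\bi-\sum_{\bi\in\cB}\bi\Big).
\end{equation}
The last coordinate of $\ell b$ is
\[
M^{2n}\binom M2-M^{2n}\big(1+O(M^{-2})\big)\binom{M-d}2=M^{2n}\big(dM+O(1)\big).
\]
So the last coordinate of $b$ is $M+O(1)$.

Fix a basis of $\mathcal V$ over $k$. For a zero $(u,y)$ of $\Phi$, let $\bx\in\kb^\ell\setminus\{0\}$ be the vector of values of this basis. The value of the monomial with exponent $\bi\in\cA$ is $L_\bi(\bx)$, for a fixed linear form $L_\bi$. Let $\mathcal F=\{L_\bi:\bi\in\cA\}$.

\emph{Directions in $\Gamma$.} Put $C=M^2+M\kappa$. The vectors $(\log|u_i|_w)_{i,w}$ with $u\in\Gamma$ span a real vector space of dimension at most $r$, normed by $\|\cdot\|$. A $C^{-1}$-separated subset of its unit sphere has at most $(1+2C)^r$ elements. Hence there are at most $(1+2C)^r$ nontorsion points $g\in\Gamma$ such that each nontorsion $u\in\Gamma$ satisfies, for one of them,
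\begin{equation}\label{cone}
\sum_w\rho_w\le\frac{\|u\|}C,\qquad\text{where}\quad\rho_w=\sum_{i=1}^n\big|\log|u_i|_w-s\log|g_i|_w\big|,\quad s=\frac{\|u\|}{\|g\|}.
\end{equation}
Fix one such $g$, and let $K=k(g)$.

\emph{The weights.} For each place $v$ of $K$, and likewise for each place of an extension, put
\[
\omega_v=\big(\log|g_1|_v,\dots,\log|g_n|_v,\ \kappa\|g\|_v\big).
\]
Choose a vertex $\nu(v)$ at which $\langle\cdot,\omega_v\rangle$ is largest. Then
\[
\sum_v\omega_v=(0,\dots,0,\kappa\|g\|),\qquad\sum_v\langle\nu(v),\omega_v\rangle=\Theta^\kappa(g)+d\kappa\|g\|.
\]
Since $\Theta^\kappa(g)=O(\|g\|)$, it follows from \eqref{dims} and \eqref{bary} that
\begin{equation}\label{mean}
\sum_v\langle b_{\nu(v)},\omega_v\rangle=-\frac Md\,\Theta^\kappa(g)+O(\|g\|).
\end{equation}
At $v$ we use the forms $L_\bi$ with $\bi\in\cA_{\nu(v)}$ and the weights
\[
c_{L_\bi,v}=\frac{\langle\bi-b_{\nu(v)},\omega_v\rangle}{C\|g\|}.
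\]
These have sum zero and are at most $\|g\|_v/\|g\|$, as Theorem \ref{EF} requires.

\emph{The inequality.} Let $(u,y)$ satisfy \eqref{bad} and \eqref{cone}, and put $t=C\|u\|$. For $\bi=(m,j)\in\cA$ we have
\[
\log|u^my^j|_w\le s\langle\bi,\omega_w\rangle+C\rho_w+M\max\big(0,\ \log|y|_w-\kappa\|u\|_w\big).
\]
Also, \eqref{cone} gives $s\Theta^\kappa(g)=\Theta^\kappa(u)+O(\|u\|/C)$. By \eqref{mean}, the left side of \eqref{twisted} is therefore at most
\[
\frac Md\big(d\,h^\kappa(u,y)-\Theta^\kappa(u)\big)+O(\|u\|)\le\Big(-\frac{M\eps}d+O(1)\Big)\|u\|.
\]
Fix $M$ so large that this is at most $-\|u\|$. Then \eqref{twisted} holds with $\theta=1/C$.

A nontrivial linear equation for $\bx$ is an equation $f(u,y)=0$, with $f\in\langle\cA\rangle$ not divisible by $\Phi$. As $\Phi$ is absolutely irreducible, the resultant of $f$ and $\Phi$ in $y$ is a nonzero polynomial of bounded degree that vanishes at $u$. Both assertions now follow from Theorem \ref{EF}, with $Z$ obtained in this way from the members of $\mathcal T$.
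\end{proof}

Combining the case $\kappa=\delta$ with \eqref{Spart}, we find that
\begin{equation}\label{denominator}
d\,N_S(y)+d\,m_{a,S}(u)\ge h_a(u)-\eps\|u\|-O(1)
\end{equation}
for all $u\in\Gamma\setminus Z$ with $a(u)\ne0$ and all roots $y$ of $\Phi(u,\cdot)$.

We now put this in geometric terms. Let $U'$ be an affine variety over $\kb$, and let $\pi:U'\to T$ be dominant and generically finite. For a regular function $y$ on $U'$, let $\Phi_y$ be the irreducible polynomial that vanishes at $(\pi,y)$, and let $a_y$ be its leading coefficient in the last variable. Let $W'$ be the set of points of $T$ over no neighbourhood of which $\pi$ is proper.

\begin{proposition}\label{cover}
\leavevmode
\begin{enumerate}
\item[(i)] If $y$ is a general integer linear combination of finitely many generators of $\cO(U')$, then $W'=\{a_y=0\}$.
\item[(ii)] Suppose that $W'$ has finite stabilizer. Then $h_{a_y}(u)\gg\|u\|$ for this $y$. Moreover, some proper closed subset of $U'$ contains all but finitely many points of every integral set whose image under $\pi$ lies in a finitely generated group.
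\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Phi_y$ is primitive, a function $y$ is integral over the local ring of a prime divisor of $T$ exactly when $a_y$ does not vanish on that divisor. Let $y_1,\dots,y_p$ be the generators. Then $\pi$ is finite over the complement of $\{\prod a_{y_i}=0\}$, and is not finite over the generic point of any component of this set. An affine morphism is proper only if it is finite, so this set is $W'$. For each component, the linear combinations of the $y_i$ that are integral there form a proper subspace. This proves (i).

In (ii), $\Supp a_y$ spans $\mathbb R^n$ affinely. Otherwise $a_y$ would be homogeneous for a one-parameter subgroup, which would stabilize $W'$. Since $h_{a_y}(u)\ge h(u^{m-m'})$ for $m,m'\in\Supp a_y$, we get $h_{a_y}(u)\ge c_1\|u\|$ with $c_1>0$.

Take $\eps=c_1/(d+2)$, where $d$ is the degree of $\Phi_y$ in its last variable. Enlarge the set $Z$ in \eqref{denominator} by the zeros of all nonempty subsums of $a_y$. Let $R$ be an integral set as in the statement, and choose $K$ and $S$ such that $\pi(R)\subset(\cO_{K,S}^*)^n$ and $N_S(y)$ is bounded on $R$. By \eqref{denominator} and Lemma \ref{roth}(i), $\|u\|$ is bounded on $\pi(R)\setminus Z$. This set is finite by Northcott's theorem, and the fibres of $\pi$ over it are finite.
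\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

Let $\sigma:Y\to X$ be the normalized blowup of $B$, with exceptional Cartier divisor $E=\sum_QE_Q$. The effective divisors $L_i=\sigma^*D_i-E$ have no common point. Hence $\alpha$ extends to a morphism $\bar\alpha:Y\to\bar G$, and the $L_i$ are the pullbacks of the coordinate divisors. Put $L=L_0$. Since $\sigma$ contracts $E$ to points and $(-1)^{n-1}E_Q^n=e_Q$ \cite[Section 4.3]{Ful98}, we have
\begin{equation}\label{numbers}
L^n=D^n-e,\qquad L^{n-1}\cdot E_Q=e_Q,\qquad L^{n-1}\cdot\sigma^*D=D^n.
\end{equation}
Call a polynomial $F(x_1,\dots,x_n)$ of degree $m\ge1$ \emph{full} if it contains the monomials $1,x_1^m,\dots,x_n^m$. The zero set in $T$ of a full irreducible polynomial has finite stabilizer.

\begin{lemma}\label{geometry}
The morphism $\bar\alpha$ is finite on $E_Q$, and maps it onto a hypersurface in the fibre $\PP^n$ of $\bar G$ over $\phi(Q)$. We have $W=\bar\alpha(E)\cap G$, and $\alpha$ is finite over $G\setminus W$. If $Q$ is balanced, then every component of $\bar\alpha(E_Q)$ is defined by a full polynomial.
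\end{lemma}

\begin{proof}
The blowup of $B$ is the closure of the graph of $\alpha$, so $Y\to X\times\bar G$ is finite. This gives the first assertion. The second holds because $\bar\alpha^{-1}(G)$ is irreducible and proper over $G$, and $U=\bar\alpha^{-1}(G)\setminus E$ is affine.

Let $Q$ be balanced. The local equations of any $n$ of the $D_i$ generate an ideal that is contained in the ideal of $B_Q$ and has the same multiplicity. By Rees's theorem \cite{Ree61}, the two ideals have the same integral closure. They therefore generate the same ideal on $Y$, so no $n$ of the $L_i$ meet on $E_Q$. Thus $\bar\alpha(E_Q)$ contains no coordinate point of $\PP^n$, which is the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Sigma$ be the union of the special curves, and let $U'\subset U_{\kb}$ be a closed subvariety of positive dimension. We first note that $\Sigma$ contains a dense open subset of $U'$ in each of the following situations.
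\begin{enumerate}
\item[(I)] The map $\alpha|_{U'}$ is not generically finite onto its image.
\item[(II)] It is generically finite, and a one-dimensional subtorus $H$ stabilizes both $\overline{\alpha(U')}$ and a proper closed subset $W'$ of it outside which $\alpha|_{U'}$ is finite.
\end{enumerate}
In (I), the fibres are covered by contracted curves. In (II), let $P\in U'$ map to a smooth point of $\overline{\alpha(U')}\setminus W'$. The coset $\alpha(P)H$ misses $W'$ and is locally defined by $\dim U'-1$ equations. Its inverse image in $U'$ thus contains a curve through $P$, and this curve is finite over the coset.

\emph{Proof of} (1). Let $R$ be admissible, with $\alpha(R)$ in a finitely generated group $\Gamma$, and suppose that $R\setminus\Sigma$ is infinite. Let $U'$ be a component of positive dimension of its closure. Then $R'=(R\setminus\Sigma)\cap U'$ is dense in $U'$, so neither (I) nor (II) holds. By the Mordell--Lang theorem, $\overline{\alpha(U')}=gG'$, with $g\in\Gamma$ and $G'$ a connected algebraic subgroup.

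Suppose that $G'$ is a torus, and apply Proposition \ref{cover} to $g^{-1}\alpha:U'\to G'$. Since (II) fails, the set $W'$ of that proposition has finite stabilizer. So $R'$ is not dense, a contradiction.

Suppose that $G'$ is not a torus. Let $W'$ be the part of $gG'$ lying over the finite set $\phi(B)$. It is a proper closed subset, stable under $G'\cap T$, and $\alpha|_{U'}$ is finite outside it by Lemma \ref{geometry}. Since (II) fails, $G'\cap T$ is finite. Hence $G'$ is an abelian variety and $W'$ is finite.

Take a nonconstant $y\in\cO(U')$. The coefficients $b_j$ of its monic minimal polynomial over the function field of $gG'$ are regular outside $W'$. If $\dim G'\ge2$, they are constant, which is absurd. So $G'$ is an elliptic curve. The points $\alpha(P)$ with $P\in R'$ are rational over one number field, and for a suitable $S$ we have
\[
h(y(P))\le\sum_{v\in S}\sum_j\log^+|b_j(\alpha(P))|_v+O(1)=o\big(h(\alpha(P))\big).
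\]
The last step is Siegel's theorem that a fixed rational function on an elliptic curve has logarithmic $v$-adic size $o(h)$ at rational points \cite[Theorem IX.3.1]{Sil09}. But $h(\alpha(P))\ll h(y(P))+1$, because $U'$ is a curve. So $\alpha(R')$ is finite, again a contradiction.

Conversely, a contracted curve has a finite morphism to $\mathbb A^1$, and the inverse image of $\mathbb Z$ is admissible. If a curve is finite over a coset $g\lambda(\mathbb G_m)$, then the inverse image of $\{g\lambda(2^j):j\in\mathbb Z\}$ is admissible.

\emph{Proof of} (2). By (1), condition (a) holds if and only if $\Sigma$ is not dense. If (b) fails, then (I) or (II) holds for $U'=U$, so $\Sigma$ is dense.

Assume (b). If $A=0$, then $V=T$ and (a) follows from Proposition \ref{cover}(ii). Let $A\ne0$. The fibres of $V\to A$ have dimension at most $n-1$, so by Lemma \ref{geometry} the set $W$ is a union of components of fibres. Any subtorus that stabilizes $V$ therefore stabilizes $W$. By (b), the stabilizer $G_0$ of $V$ meets $T$ in a finite group.

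Consequently, the cosets of one-dimensional subtori in $V$ map to cosets of positive dimension in $V/G_0$. These are not dense, as $V/G_0$ has trivial stabilizer. The contracted curves are not dense either. Hence $\Sigma$ is not dense.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The divisor $L$ is a pullback by $\bar\alpha$. So if $L^n=D^n-e$ is positive, then $\alpha$ is generically finite. In the linear case $L^n$ is the degree of $\bar\alpha:Y\to\PP^n$, and the converse holds as well. By Lemma \ref{geometry}, some component of $W$ has finite stabilizer in $T$. A torus that stabilizes $W$ stabilizes each of its components, so it is trivial. Now apply Theorem \ref{main}(2).
\end{proof}

\begin{remark}\label{McQ}
Suppose that $A\ne0$, that $B$ has a balanced point, and that $D^n>e$. Then the stabilizer of $V$ meets $T$ in a finite group, while $V\to A$ has a fibre of dimension $n-1>0$. So $V$ is not a coset. By the Mordell--Lang theorem, $\alpha^{-1}(\Gamma)$ is not dense for any group $\Gamma$ of finite rank.
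\end{remark}

\section{Proof of Theorem \ref{height}}

\begin{proof}[Proof of Theorem \ref{height}]
Write $\pi=\bar\alpha:Y\to\PP^n$. Its degree is $d=D^n-e$. Its fibres over the coordinate points are finite, because any $n$ of the $D_i$ have finite intersection and $\pi|_E$ is finite.

\medskip
\noindent{\bf Claim.} Let $D'$ be a Cartier divisor on $Y$, and put $b=D'\cdot L^{n-1}$. For every $\eps>0$ there is a proper closed subset $Z_0\subset T$, independent of $\Gamma$, such that
\[
\Big|h_{D'}(P)-\frac bd\,h(u)\Big|\le\eps h(u)+O(1)\qquad\text{whenever } u=\pi(P)\in\Gamma\setminus Z_0.
\]

Applying the claim to $E_Q$ and $\sigma^*D$ and using \eqref{numbers}, we obtain the first assertion of the theorem.

If $Q$ is balanced, then $\pi(E_Q)$ is defined by a full polynomial $F$, and the $\lambda_{F,w}$ are Weil functions for this hypersurface. A multiple of its pullback dominates $E_Q$. Hence $m_{B_Q,S}(P)\le c\,m_{F,S}(u)+O(1)$ for a constant $c$ independent of $S$. If $\Gamma$ is finitely generated, we may enlarge $S$ in this upper bound and apply Lemma \ref{roth}(i). This gives the second assertion, once the zeros of the subsums of $F$ are added to $Z_0$.

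We now prove the claim. By linearity we may assume that $D'$ is very ample. Choose two sections $\tau,\tau'$ of $\cO(D')$ whose divisors have no common component, with $\tau'$ nonzero at all points over the coordinate points. Put $y=\tau/\tau'$. The closure of the graph of $y$ pushes forward to a divisor of bidegree $(b,d)$ in $\PP^n\times\PP^1$. This divisor is a multiple of an irreducible hypersurface $\{\Phi=0\}$, of bidegree $(b',d')$ with $b'/d'=b/d$.

The fibre of this hypersurface over each coordinate point of $\PP^n$ is finite. So each of $1,x_1^{b'},\dots,x_n^{b'}$ occurs in $\Phi$, multiplied by some power of $y$. Hence $\Theta^0(u)=b'h(u)$. Proposition \ref{key} with $\kappa=0$ now gives
\begin{equation}\label{lower}
h_{D'}(P')\ge h(y(P'))-O(1)\ge\Big(\frac bd-\frac\eps d\Big)h(u)-O(1)
\end{equation}
for \emph{every} $P'\in\pi^{-1}(u)$, provided that $u\in\Gamma$ avoids a suitable proper closed subset.

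For the upper bound, let $\tau_0,\dots,\tau_p$ be a basis of sections of $\cO(D')$. The divisor $\{\sum t_i\tau_i=0\}$ in $Y\times\PP^p$ pushes forward to the divisor of a form $\Psi(x,t)$ of bidegree $(b,d)$ on $\PP^n\times\PP^p$. For $u$ in a dense open set, $\pi^{-1}(u)$ consists of $d$ distinct points $P'$. Then $\Psi(u,t)$ is a nonzero multiple of $\prod_{P'}\sum_it_i\tau_i(P')$. The height of a product of polynomials of bounded degree is the sum of their heights up to $O(1)$, so
\[
\sum_{P'\in\pi^{-1}(u)}h_{D'}(P')=h(\Psi(u,\cdot))+O(1)\le b\,h(u)+O(1).
\]
Subtracting \eqref{lower} for the $d-1$ points $P'\ne P$ completes the proof of the claim.
\end{proof}

\section{Proof of Theorem \ref{torsion}}\label{sectorsion}

Let $K$ be a number field, and let $f$ be a nonzero polynomial over $K$. For finite $v$, let $\mu_v(f)$ be the logarithm of the Gauss norm of $f$. For archimedean $v$, let it be the mean of $\log|f|_v$ over the compact torus. Put $\mu(f)=\sum_v\mu_v(f)\ge0$. These functions are additive on products. At an archimedean place, $\mu_v(f)$ differs from the logarithm of the largest coefficient by an amount bounded in terms of the degree \cite[Section 1.6]{BG06}.

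A sequence $(\zeta_j)$ of torsion points of a torus is \emph{strict} if every proper algebraic subgroup contains only finitely many terms. The $K$-conjugates of $\zeta_j$ then become equidistributed in the compact torus; see \cite{DH24}. In particular, the Gram matrix of any fixed set of monomials on these conjugates tends to the identity. Hence:
\begin{enumerate}
\item[$(*)$] For every $m$ and all large $j$, no nonzero polynomial of degree at most $m$ vanishes at all the $K$-conjugates of $\zeta_j$.
\end{enumerate}

The first lemma is a uniform version of a case of Zhang's inequality for the essential minimum \cite{Zha95}.

\begin{lemma}\label{small}
Let $(\zeta_j)$ be strict in $T$. Let $\Phi_j\in K[x,y]$ be absolutely irreducible, of bounded degree, and of degree $d\ge1$ in $y$. If $\Phi_j(\zeta_j,y_j)=0$, then
\[
d\,h(y_j)\ge\mu(\Phi_j)-o\big(1+\mu(\Phi_j)\big).
\]
\end{lemma}

\begin{proof}
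Fix a large $M$, and define $\cA$, $\cB$ and $\ell$ for $\Phi_j$ as in the proof of Proposition \ref{key}. Let $\mathsf Y$ be the $|\cB|\times|\cA|$ matrix whose rows are the coefficient vectors of the products of $\Phi_j$ with the monomials of $\cB$.

Evaluate the monomials of $\cA$ at the $K$-conjugates of $(\zeta_j,y_j)$. The resulting vectors are orthogonal to the rows of $\mathsf Y$. For large $j$ they span the whole orthogonal complement. Otherwise some $f\in\langle\cA\rangle$ not divisible by $\Phi_j$ would vanish at all the conjugates, and its resultant with $\Phi_j$ would contradict $(*)$. Let $\mathsf X$ be a matrix formed by $\ell$ independent vectors among them.

Define the height of a matrix as the height of its vector of maximal minors, with Euclidean norms at the archimedean places. Orthogonal complements have the same height \cite[Section 2.8]{BG06}. By Hadamard's inequality,
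\[
h(\mathsf Y)=h(\mathsf X)\le\ell\big(Mh(y_j)+\tfrac12\log|\cA|\big).
\]

We show that the local term of $h(\mathsf Y)$ at $v$ is at least $|\cB|\mu_v(\Phi_j)$. At a finite place, scale $\Phi_j$ to have Gauss norm $1$. Multiplication by its reduction is injective, so some maximal minor is a unit.

At an archimedean place, $\mathsf Y\mathsf Y^*$ is the matrix of the Hermitian form $f\mapsto\int|\Phi_jf|^2$ on $\langle\cB\rangle$. Let $(f_i)$ be an eigenbasis, orthonormal for the Haar measure. Then $\sum_i|f_i|^2=|\cB|$ on the compact torus, and Jensen's inequality gives
\[
\log\det\mathsf Y\mathsf Y^*=\sum_i\log\int|\Phi_j|^2|f_i|^2\ge\sum_i\int|f_i|^2\log|\Phi_j|^2=2|\cB|\int\log|\Phi_j|.
\]

Thus, for all large $j$,
\[
h(y_j)\ge\frac{|\cB|}{\ell M}\,\mu(\Phi_j)-\frac{\log|\cA|}{2M}.
\]
Since $M$ is arbitrary, the lemma follows from \eqref{dims}.
\end{proof}

For constant $\gamma_j$, the next lemma is known from the work of Dimitrov and Habegger \cite{DH24} at archimedean places, and it is closely related to the theorem of Tate and Voloch \cite{TV96} at finite places. The use of complex conjugation and of the local Galois action comes from that circle of ideas. We need uniformity in $\gamma_j$.

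\begin{lemma}\label{logequi}
Let $n\ge2$, and let $F\in K[x]$ be full and absolutely irreducible. Let $(\zeta_j)$ be strict in $T$, and let $\gamma_j\in T(K)$. Then, for every $v\in M_K$,
\[
\sum_{w\mid v}\log|F(\gamma_j\zeta_j)|_w\ge\mu_v\big(F(\gamma_jx)\big)-o(1+\|\gamma_j\|).
\]
\end{lemma}

\begin{proof}
We may pass to subsequences and enlarge $K$. Put $f=F(\gamma_jx)$, and let $s$ be the order of the stabilizer of $\{F=0\}$. We construct $f'\in K[x]$, coprime to $f$, of bounded degree and with coefficients of height $O(1+\|\gamma_j\|)$, such that
\begin{equation}\label{companion}
|f'(\zeta_j)|_w=|f(\zeta_j)|_w\qquad\text{for all }w\mid v.
\end{equation}

\emph{Suppose that $v$ is archimedean.} Take $K$ Galois over $\mathbb Q$, embedded in $\mathbb C$ by $v$. Let $f'$ be $\bar f(x^{-1})$ times a monomial. It is coprime to $f$, because a simplex of dimension $n\ge2$ is not centrally symmetric.

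\emph{Suppose that $v\mid p$ and the $p$-part of the order of $\zeta_j$ is bounded.} Move the $p$-primary part of $\zeta_j$ into $\gamma_j$. Let $q>s$ be a power of the cardinality of the residue field, and put $f'=f(x^q)$. A power of Frobenius gives \eqref{companion}. If $f$ divided $f'$, then so would $f(\eta x)$ for every $q$-torsion point $\eta$. This would give at least $q^n/s>q$ distinct irreducible factors of degree $\deg f$, which is impossible.

\emph{Suppose that $v\mid p$ and the $p$-part $p^b$ of the order tends to infinity.} Fix $p^m>s$, and assume that $K$ contains the $p^m$-th roots of unity. The inertia group has open image in $\mathbb Z_p^*$ under the cyclotomic character. So for large $b$ it contains an element that acts on the $p$-power roots of unity by the exponent $1+p^{b-m}$. This element sends $\zeta_j$ to $\eta\zeta_j$, where $\eta$ has order $p^m$. We may take $\eta$ independent of $j$, and we put $f'=f(\eta x)$. It is coprime to $f$ since $p^m>s$. The extension $K(\zeta_j)/K$ is abelian, so \eqref{companion} holds for all $w\mid v$.

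Now let $\Phi_j=fy-f'$. By $(*)$, $f(\zeta_j)\ne0$ for large $j$. Lemma \ref{small} gives
\[
\sum_{v'\in M_K}\Big(\sum_{w\mid v'}\log\max\big(|f(\zeta_j)|_w,|f'(\zeta_j)|_w\big)-\mu_{v'}(\Phi_j)\Big)\ge-o(1+\|\gamma_j\|).
\]
Each term with $v'$ finite is at most $0$. Each archimedean term is at most $o(1+\|\gamma_j\|)$. Indeed, it is at most $O(1)$, which suffices if $\|\gamma_j\|\to\infty$. If $\|\gamma_j\|$ is bounded, we may take $\gamma_j$ constant. Then we use equidistribution, upper semicontinuity, and Jensen's formula $\mu_{v'}(\Phi_j)=\int\log\max(|f|_{v'},|f'|_{v'})$.

Hence the term with $v'=v$ is at least $-o(1+\|\gamma_j\|)$. The lemma follows from \eqref{companion} and $\mu_v(\Phi_j)\ge\mu_v(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}]
By Lemma \ref{geometry}, some component of $W$ is defined by a full irreducible polynomial $F$. Take $y$ as in Proposition \ref{cover}(i), and multiply it by high powers of the equations of the other components of $W$ and by a suitable integer. For suitable $K$ and $S$ we are then in the following situation:
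\begin{itemize}
\item the polynomial $\Phi=\Phi_y\in K[x,y]$ is absolutely irreducible, and its leading coefficient $a$ is a positive power of $F$ times a monomial;
\item $\Gamma_0\subset(\cO_{K,S}^*)^n$;
\item for each $u\in\alpha(R)$, the polynomial $\Phi(u,\cdot)$ has a root integral over $\cO_{K,S}$.
\end{itemize}
The rest of the proof uses nothing else.

Call a sequence \emph{generic} if every proper closed subset contains only finitely many terms. It suffices to exclude a generic sequence $u_j=\gamma_j\zeta_j$ in $\alpha(R)$ for which $(\zeta_j)$ is strict in a subtorus $H$, with $H=T$ or $\dim H\le1$. Indeed, if the first assertion fails, we can choose $(\zeta_j)$ strict in $T$, and then $(u_j)$ is generic by $(*)$. The case of finite $\Gamma_0$ follows from the first assertion. If $n=2$ and $R$ is dense, take a generic sequence and a torsion coset $\eta H$ of least dimension containing infinitely many of the $\zeta_j$. Pass to that subsequence, and adjoin $\eta$ to $\Gamma_0$ and to $K$.

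Let $y_j$ be an $S$-integral root of $\Phi(u_j,\cdot)$. After passing to a subsequence, one of two cases occurs.

\medskip
\noindent{\bf Case 1: $\gamma_j$ is constant.} Then $H=T$. After a translation we may assume that $\gamma_j=1$. Enlarge $S$ so that it consists of all places over $\infty$ and over a finite set of primes, and so that the nonzero coefficients of $\Phi$ are $S$-units.

We have $\mu(a)>0$. Otherwise the norm of $F$ to $\mathbb Q$, made primitive, would have logarithmic Mahler measure zero. It would then be a monomial times a product of cyclotomic polynomials in monomials \cite{Boy81}. This is impossible, as $F$ is absolutely irreducible and has at least three terms.

Let $\Pi$ be the product of the primes below $S$, let $q>\Pi$ be a prime, and put $z=(\Pi/q)^m$. Then $zy_j$ is a root of $\Phi_z(\zeta_j,\cdot)$, where $\Phi_z=\sum_ia_iz^{d-i}y^i$. Bound $\mu_v(\Phi_z)$ from below by the leading coefficient for $v\in S$, and by the constant coefficient $a_0z^d\ne0$ for $v\notin S$. This gives $\mu(\Phi_z)\ge\mu(a)+dm\log q$. Since $N_S(zy_j)\le m\log q$, Lemma \ref{small} yields
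\begin{equation}\label{caseone}
\liminf_{j\to\infty}\ d\sum_{w\mid S}\log^+|zy_j|_w\ge\mu(a)>0\qquad\text{for every }m\ge1.
\end{equation}

On the other hand, \eqref{rootbound} gives
\[
\log^+|zy_j|_w\le\max\big(\log|a(\zeta_j)|_w,\ \log|z|_w+c_w\big)-\log|a(\zeta_j)|_w.
\]
Sum over the places $w$ above a fixed $v\in S$. As $m\to\infty$ we have $|z|_v\to0$. So the upper limit in $j$ of the sum of the first terms is at most $\mu_v(a)+o(1)$ as $m\to\infty$. This follows from equidistribution if $v$ is archimedean, and from the ultrametric inequality otherwise. By Lemma \ref{logequi}, the lower limit of $\sum_{w\mid v}\log|a(\zeta_j)|_w$ is at least $\mu_v(a)$. For large $m$ this contradicts \eqref{caseone}.

\medskip
\noindent{\bf Case 2: $\|\gamma_j\|\to\infty$.} The $u_j$ lie in a group of finite rank, and $h_a(u)\gg\|u\|$. So \eqref{denominator} gives $m_{F,S}(u_j)\gg\|\gamma_j\|$ for large $j$. We reach a contradiction by proving that $m_{F,S}(u_j)=o(\|\gamma_j\|)$. For $H=T$ this follows from Lemma \ref{logequi}, and for $\dim H=0$ from Lemma \ref{roth}(i).

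Let $\dim H=1$, and fix an isomorphism $\lambda:\mathbb G_m\to H$. Write $\zeta_j=\lambda(\xi_j)$, where the order $N$ of $\xi_j$ tends to infinity. Write
\[
F(\gamma_j\lambda(t))=\sum_iF_i(\gamma_j)t^i,
\]
where the $F_i$ partition the terms of $F$. Each $F_i$ is homogeneous for $H$, and $(u_j)$ is generic. So no subsum of any $F_i(\gamma_j)$ vanishes for large $j$. Fix $v\in S$. By Lemma \ref{roth}(i),
\[
\max_i\log|F_i(\gamma_j)|_v\ge\max_{m\in\Supp F}\log|\gamma_j^m|_v-o(\|\gamma_j\|).
\]

The nonzero roots $\beta$ of $F(\gamma_j\lambda(t))$ have bounded degree and height $O(\|\gamma_j\|)$. Extend $v$ to $\kb$, and let $|\cdot|$ be the corresponding standard absolute value. After factoring, it suffices to show that the nonnegative function
\[
\psi(\xi)=\log\frac{2\max(1,|\beta|)}{|\xi-\beta|}
\]
has mean $o(\|\gamma_j\|)$ over the $K$-conjugates $\xi$ of $\xi_j$.

If $v\mid p$, then $\xi\notin\mathbb Q_p(\beta)$ for large $N$. So $\xi$ has a distinct conjugate at the same distance from $\beta$. Distinct roots of unity are at distance at least $p^{-1/(p-1)}$, so $\psi(\xi)=O(1)$.

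If $v$ is archimedean, we argue with linear forms in logarithms, as in \cite{BIR08}. The mean is at most $[K:\mathbb Q]$ times the mean over all primitive $N$-th roots of unity. The latter equals
\[
\log2+\log^+|\beta|-\varphi(N)^{-1}\log|C_N(\beta)|,
\]
where $C_N$ is the $N$-th cyclotomic polynomial. If $\beta$ is a root of unity, this is $O(1)$ for large $N$, by Liouville's inequality. Otherwise, the estimate for linear forms in two logarithms \cite{BW93} gives
\[
\log|\beta^m-1|=m\log^+|\beta|+O\big((1+h(\beta))\log2m\big)\qquad(m\ge1).
\]
By M\"obius inversion, the mean is then $\log2+O\big(\|\gamma_j\|\,\tau(N)\log(2N)/\varphi(N)\big)$, where $\tau(N)$ is the number of divisors of $N$. This is $o(\|\gamma_j\|)$, as required.
\end{proof}

\section{Proof of Theorem \ref{count}}\label{seccount}

\begin{proof}[Proof of Theorem \ref{count}]
(1) Choose $y$ as in Proposition \ref{cover}, an integer linear combination of the coordinates. Let $\Phi=\Phi_y$, so that $h_a(u)\ge c_1\|u\|$ with $c_1>0$, and put $\eps=c_1/(d+2)$. Below, $c$ denotes large constants independent of $K$ and $S$.

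Let $P$ be as in the statement. Then $u=\alpha(P)$ lies in $\Gamma=(\cO_{K,S}^*)^n$, which has rank $r<n|S|$, and $N_S(y(P))=0$. Suppose that $a(u)\ne0$ and $\|u\|\ge c$. By \eqref{Spart}, either $m_{a,S}(u)\ge\eps\|u\|$, or \eqref{bad} holds with $\kappa=\delta$. By Lemma \ref{roth}(ii) and Proposition \ref{key}, the points $u$ with $\|u\|\ge c$ therefore lie on at most $c^{|S|}$ hypersurfaces $\{f=0\}$ of degree at most $c$, where we count $\{a=0\}$ among them.

If $f(u)=0$, choose a minimal vanishing subsum and two of its exponents $m\ne m'$. A linear equation $b_1x_1+\dots+b_px_p=1$ has at most $\exp((6p)^{3p}(r+1))$ solutions without vanishing subsums in a group of rank $r$ \cite{ESS02}. So, for each subsum, $u^{m-m'}$ takes at most $c^{|S|}$ values. This accounts for the points with $\|u\|\ge c$.

The number of elements of $K$ of height at most $c$ is at most $C^{[K:\mathbb Q]}$, with $C$ depending only on $c$ \cite{LM04}. Since $[K:\mathbb Q]\le2|S|$, the remaining points lie on at most $C^{2|S|}$ hypersurfaces $u_1=\gamma$.

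(2) Let $X\subset\PP^3$ be the smooth quadric
\[
z(x_0+x_1+x_2)=(x_0-x_1)(x_0-2x_1),
\]
and let $D_i=\{x_i=0\}$ for $i=0,1,2$. These are smooth conics with $D_i^2=2$. Their only common point is $x_0=x_1=x_2=0$. The tangent plane there is $x_0+x_1+x_2=0$, so any two of them are transversal. We use the affine coordinates $x_i/x_j$ and $z/x_0$ on $U$.

Fix $m\ge1$ and put $N=\prod_{j=1}^m(1+2^j)$. A set of primes of positive relative density contains infinitely many nontrivial three-term progressions \cite{Gre05}. So there are infinitely many triples of distinct primes $p,q,l\equiv1\pmod N$ with $p+q=2l$. Put $S=\{\infty,2,p,q,l\}$. For $1\le j\le m$, the point
\[
(x_0:x_1:x_2:z)=\Big(p:q:2^{j+1}l:\frac{(p-q)(p-2q)}{2l(1+2^j)}\Big)
\]
lies on $X$. It is $S$-integral, because $1+2^j$ divides $p-q$. These $m$ points project to distinct points of the line $qx_0=px_1$ in $\PP^2$.

Given $Z$, the projection of $Z\cap U$ lies in a plane curve, say of degree $m_0$. We can choose the triple so that the line is not a component of this curve. At least $m-m_0$ of the points then lie outside $Z$, and $m$ is arbitrary.
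\end{proof}

\section{Applications}\label{secapp}

\begin{proof}[Proof of Theorem \ref{unit}]
The polynomial $\Phi=f_0(y)+\sum_{i=1}^nf_i(y)x_i$ is absolutely irreducible, since it is linear in $x$ with coprime coefficients. We have $\Theta^0(u)=h(u)$. With $x_0=1$, its leading coefficient $a$ is a linear form in exactly those $x_i$ for which $\deg f_i=d$.

(1) By Proposition \ref{key}, every root $t$ of $\Phi(u,\cdot)$ satisfies $d\,h(t)\ge(1-\eps/d)h(u)-O(1)$, for $u\in\Gamma$ outside a fixed proper closed subset. If also $a(u)\ne0$, the heights of the $d$ roots add up to $h(\Phi(u,\cdot))+O(1)\le h(u)+O(1)$. Subtracting the lower bounds for the other roots gives the upper bound.

(2) If all the degrees equal $d$, then $h_a(u)=h(u)$. The finiteness follows from \eqref{denominator}, Lemma \ref{roth}(i) and Northcott's theorem.

Otherwise $a$ omits one of $x_0,\dots,x_n$, so it is homogeneous for a nontrivial one-parameter subgroup $\lambda$. Given $Z$, choose $g\in T(\kb)\setminus Z$ with $a(g)\ne0$. For suitable $K$ and $S$, the points $u=g\lambda(2^j)$ have $S$-unit coordinates, and $\Phi(u,\cdot)$ has $S$-integral coefficients and a unit as leading coefficient. All its roots are then integral over $\cO_{K,S}$. Only finitely many of these points $u$ lie in $Z$.

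(3) Here $a$ is full and irreducible, so the proof of Theorem \ref{torsion} applies with $F=a$.
\end{proof}

\begin{thebibliography}{OAI26}

\bibitem[Abr94]{Abr94} \textsc{D. Abramovich}, \emph{Subvarieties of semiabelian varieties}, Compositio Math. \textbf{90} (1994), 37--52.

\bibitem[BW93]{BW93} \textsc{A. Baker and G. W\"ustholz}, \emph{Logarithmic forms and group varieties}, J. Reine Angew. Math. \textbf{442} (1993), 19--62.

\bibitem[BIR08]{BIR08} \textsc{M. Baker, S. Ih and R. Rumely}, \emph{A finiteness property of torsion points}, Algebra Number Theory \textbf{2} (2008), 217--248.

\bibitem[BG06]{BG06} \textsc{E. Bombieri and W. Gubler}, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem[Boy81]{Boy81} \textsc{D. W. Boyd}, \emph{Kronecker's theorem and Lehmer's problem for polynomials in several variables}, J. Number Theory \textbf{13} (1981), 116--121.

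\bibitem[CZ05]{CZ05} \textsc{P. Corvaja and U. Zannier}, \emph{A lower bound for the height of a rational function at $S$-unit points}, Monatsh. Math. \textbf{144} (2005), 203--224.

\bibitem[CZ06]{CZ06} \textsc{P. Corvaja and U. Zannier}, \emph{On the integral points on certain surfaces}, Int. Math. Res. Not. (2006), Art. ID 98623.

\bibitem[CZ10]{CZ10} \textsc{P. Corvaja and U. Zannier}, \emph{Integral points, divisibility between values of polynomials and entire curves on surfaces}, Adv. Math. \textbf{225} (2010), 1095--1118.

\bibitem[DH24]{DH24} \textsc{V. Dimitrov and P. Habegger}, \emph{Galois orbits of torsion points near atoral sets}, Algebra Number Theory \textbf{18} (2024); arXiv:1909.06051.

\bibitem[Eve84]{Eve84} \textsc{J.-H. Evertse}, \emph{On sums of $S$-units and linear recurrences}, Compositio Math. \textbf{53} (1984), 225--244.

\bibitem[EF02]{EF02} \textsc{J.-H. Evertse and R. G. Ferretti}, \emph{Diophantine inequalities on projective varieties}, Int. Math. Res. Not. (2002), no. 25, 1295--1330.

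\bibitem[EF13]{EF13} \textsc{J.-H. Evertse and R. G. Ferretti}, \emph{A further improvement of the Quantitative Subspace Theorem}, Ann. of Math. \textbf{177} (2013), 513--590.

\bibitem[ES02]{ES02} \textsc{J.-H. Evertse and H. P. Schlickewei}, \emph{A quantitative version of the Absolute Subspace Theorem}, J. Reine Angew. Math. \textbf{548} (2002), 21--127.

\bibitem[ESS02]{ESS02} \textsc{J.-H. Evertse, H. P. Schlickewei and W. M. Schmidt}, \emph{Linear equations in variables which lie in a multiplicative group}, Ann. of Math. \textbf{155} (2002), 807--836.

\bibitem[Ful98]{Ful98} \textsc{W. Fulton}, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem[GI13]{GI13} \textsc{D. Grant and S. Ih}, \emph{Integral division points on curves}, Compos. Math. \textbf{149} (2013), 2011--2035.

\bibitem[Gre05]{Gre05} \textsc{B. Green}, \emph{Roth's theorem in the primes}, Ann. of Math. \textbf{161} (2005), 1609--1636.

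\bibitem[HLX]{HLX} \textsc{K. Huang, A. Levin and Z. Xiao}, \emph{A new Diophantine approximation inequality on surfaces and its applications}, arXiv:2406.18879.

\bibitem[Lev19]{Lev19} \textsc{A. Levin}, \emph{Greatest common divisors and Vojta's conjecture for blowups of algebraic tori}, Invent. Math. \textbf{215} (2019), 493--533.

\bibitem[LM04]{LM04} \textsc{T. Loher and D. Masser}, \emph{Uniformly counting points of bounded height}, Acta Arith. \textbf{113} (2004), 277--297.

\bibitem[McQ95]{McQ95} \textsc{M. McQuillan}, \emph{Division points on semi-abelian varieties}, Invent. Math. \textbf{120} (1995), 143--159.

\bibitem[OAI26]{OAI26} \textsc{OpenAI}, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, 11 December 2026; as quoted by L. Zhang and W. Zhang, arXiv:2612.21341.

\bibitem[Ree61]{Ree61} \textsc{D. Rees}, \emph{$\mathfrak a$-transforms of local rings and a theorem on multiplicities of ideals}, Proc. Cambridge Philos. Soc. \textbf{57} (1961), 8--17.

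\bibitem[Sil09]{Sil09} \textsc{J. H. Silverman}, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Springer, 2009.

\bibitem[TV96]{TV96} \textsc{J. Tate and J. F. Voloch}, \emph{Linear forms in $p$-adic roots of unity}, Int. Math. Res. Not. (1996), no. 12, 589--601.

\bibitem[WX25]{WX25} \textsc{J. T.-Y. Wang and Z. Xiao}, \emph{Hyperbolicity and GCD for $n+1$ divisors with non-empty intersection}, arXiv:2506.03534.

\bibitem[WX26]{WX26} \textsc{J. T.-Y. Wang and Z. Xiao}, \emph{Families of unit equations and exponential Diophantine problems via integral points}, arXiv:2604.26497.

\bibitem[Zha95]{Zha95} \textsc{S. Zhang}, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. \textbf{8} (1995), 187--221.

\end{thebibliography}
\end{document}
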